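\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SStab}{\mathbf{Stab}}
\newcommand{\AAut}{\mathbf{Aut}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{qu}[thm]{Question}
\newenvironment{dem}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}


\begin{document}

\title[Linear algebraic groups as automorphism groups]{Linear algebraic groups as automorphism groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Florence, every affine group scheme of finite type over a field is the automorphism group scheme of a blow-up of projective space with smooth centre. We give a short proof, which is the same in all characteristics. It also shows that the centre can be chosen geometrically integral.
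\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

The automorphisms of a projective variety $X$ over a field $F$ form a group scheme $\AAut(X)$, locally of finite type (\cite{MO}, Theorem 3.7). It may be disconnected and, in positive characteristic, non-reduced, even when $X$ is smooth. This raises an inverse problem.

\begin{qu}
Which group schemes of finite type over $F$ occur as $\AAut(X)$, with $X$ smooth and projective?
\end{qu}

An abelian variety occurs exactly when, over $\overline F$, it has finitely many group automorphisms (\cite{LM}, \cite{BB}, \cite{F1}). Finite \'etale groups all occur, with $X$ a curve \cite{Bg}. If singularities are allowed, every connected group is the neutral component of some $\AAut(X)$ (\cite{B}, \cite{BS}). Florence \cite{F2} proved that all \emph{linear} groups occur, smooth or not, over any field. To our knowledge, his is the only proof so far.

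We give a simpler one. The plan remains that of \cite{F2}: write $G$ as the stabiliser of a smooth subvariety $Z\subset\P^N$, made of a Veronese variety and of linear subspaces, and blow up $Z$. Both steps are carried out differently.

\begin{enumerate}
\item It is easy to write $G$ as the common stabiliser of a Veronese variety and of some linear subspaces. The difficulty is that these meet, so that their union is singular. In \cite{F2}, Sections 7 and 8, a linear subspace missing the Veronese variety is produced by computations with divided powers. Here we let the subspaces meet. We then move each of them to a new direct summand, and record their former positions by one more linear subspace (Lemma \ref{LemSep}).
\item The resulting $Z$ satisfies $N\geq 2\dim(Z)+3$. For \emph{any} smooth centre in this range, the automorphism group scheme of the blow-up is the stabiliser of the centre (Proposition \ref{PropBl}). This follows from two facts: a morphism from a projective space is constant or finite, and line bundles on the blow-up do not deform. They replace the jet spaces, Chow rings and point counts of \cite{F2}, Sections 4 to 6.
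\end{enumerate}

Several ideas are borrowed. Recovering a group from its own equations goes back to Chevalley. Turning an orbit closure into a linear section of a Veronese variety is taken from \cite{F2}, Sections 7.2 and 8.2. The closure of $G$ in a projective space of matrices, and the use of graphs to turn commutation into stabilisation, are found in \cite{B}. The kernel of the sum map, used in Lemma \ref{LemSep}, is familiar from the reflection functors of \cite{BGP}. The inequality in (2) is that of Bayraktar and Cantat \cite{BC}, who show over $\mathbb C$ that it forces the automorphism group to have finitely many components. Lesieutre \cite{L} descends automorphisms of a blow-up by showing that they permute the exceptional fibres, as we do. No result of these papers is used in the proofs below.

The Theorem is stated in Section \ref{SecThm} and proved in Section \ref{SecProof}. Section \ref{SecConv} contains two standard lemmas. Sections \ref{SecBl} and \ref{SecStab}, which are independent of each other, deal with (2) and (1) respectively.

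\section{Statement of the Theorem.}\label{SecThm}

\begin{thm}\label{MainTh}
Let $F$ be any field, and $G$ any affine group scheme of finite type over $F$. Then there are an integer $N$ and a smooth closed $F$-subvariety $Z\subset\P^N$, such that the smooth projective $F$-variety $X=\Bl_Z(\P^N)$ satisfies
\[\AAut(X)\simeq G\]
as $F$-group schemes. Moreover, $Z$ can be chosen geometrically integral.
\end{thm}

Without its last sentence, this is Theorem 2.1 of \cite{F2}. The centre constructed there has two connected components.

\section{Conventions, notation.}\label{SecConv}

As in \cite{F2}, ``variety'' stands for separated $F$-scheme of finite type, and ``linear algebraic group'' for affine $F$-group scheme of finite type. The dimension of a variety is the largest dimension of a component. Vector spaces are finite-dimensional, and $\P(V)$ is the space of lines in $V$. Extension of scalars to an $F$-algebra $R$ is denoted by a subscript $R$, omitted for morphisms. Intersections are scheme-theoretic.

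\subsection{Stabilisers and test rings.}
One has $\AAut(\P(V))=\PGL(V)$ (\cite{MFK}, Chapter 0, \S5), and $\PGL(V)(R)=\GL(V_R)/R^\times$ when $R$ is local. We write $[a]$ for the class of $a\in\GL(V_R)$. For a closed subscheme $Z\subset\P(V)$, the functor
\[R\longmapsto\{g\in\PGL(V)(R),\ g(Z_R)=Z_R\}\]
is a closed subgroup scheme $\SStab(Z)\subset\PGL(V)$ (\cite{DG}, II.1.3.6).

A \emph{test ring} is a finite local algebra over the algebraic closure $\overline F$.

\begin{lem}\label{LemTest}
Let $u$ be a morphism between $F$-schemes locally of finite type. If $u$ is bijective on $R$-points for all test rings $R$, then it is an isomorphism.
\end{lem}

\begin{dem}
By descent, assume $F=\overline F$. Then $u$ is bijective on closed points, and induces isomorphisms of the completed local rings at these points. It is therefore \'etale, radicial and surjective.
\end{dem}

\subsection{Complete linear systems.}

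\begin{lem}\label{LemLin}
Let $M$ be a globally generated line bundle on a geometrically integral projective variety $Y$. Set $V:=H^0(Y,M)^\vee$, and let $\gamma:Y\to\P(V)$ be the associated morphism. Assume that $f^*M_R\simeq M_R$ for all test rings $R$ and all $f\in\AAut(Y)(R)$.
\begin{enumerate}
\item For each such $f$, there is a unique $g\in\PGL(V)(R)$ with $\gamma f=g\gamma$.
\item If $M$ is very ample, restriction is an isomorphism $\SStab(\gamma(Y))\to\AAut(Y)$.
\end{enumerate}
\end{lem}

\begin{dem}
By flat base change, $H^0(Y_R,M_R)=V_R^\vee$ and $H^0(Y_R,\cO)=R$. Let $a\in\GL(V_R)$. By the universal property of $\P(V)$, one has $\gamma f=[a]\gamma$ if and only if the transpose of $a$ is $s\mapsto\theta(f^*s)$, for some isomorphism $\theta:f^*M_R\to M_R$. Such an isomorphism exists, and is unique up to $R^\times$. This proves (1). Item (2) follows, by Lemma \ref{LemTest}.
\end{dem}

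\section{Automorphisms of blow-ups with small centre.}\label{SecBl}

Let $Z\subset\P^N$ be a non-empty smooth closed subvariety, of dimension $m\leq N-2$. Let $\beta:X\to\P^N$ be its blow-up, $E$ the exceptional divisor, and $H:=\beta^*\cO(1)$. The variety $X$ is smooth, projective and geometrically integral. We identify $X-E$ with $\P^N-Z$. Since blowing up commutes with flat base change, there is a lifting homomorphism
\[\Phi:\SStab(Z)\longrightarrow\AAut(X).\]
We first recall some classical facts.

\begin{lem}\label{LemBl}
Assume $F=\overline F$.
\begin{enumerate}
\item Over each component $Z_i$ of $Z$, the divisor $E$ is a projective bundle $E_i\to Z_i$, on which $\cO_X(-E)$ restricts to $\cO_{E_i}(1)$. The group $\Pic(X)$ is free, with basis $H$ and the $\cO_X(E_i)$.
\item One has $H^0(X,H)=H^0(\P^N,\cO(1))$ and $H^0(X,\cO_X(E))=F$.
\item For every test ring $R$, the reduction map $\Pic(X_R)\to\Pic(X)$ is injective.
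\end{enumerate}
\end{lem}

\begin{dem}
For (1), see \cite{H}, Theorem II.8.24 and Exercise II.8.5. For (2), restrict sections to $\P^N-Z$. They extend to $\P^N$, because $Z$ has codimension $\geq2$.

For (3), consider the exact sequences
\[0\to\cO_X(-(k+1)E)\to\cO_X(-kE)\to\cO_E(k)\to0,\qquad k\geq0.\]
By (1), $R^1\beta_*\cO_E(k)=0$. By Serre vanishing, $R^1\beta_*\cO_X(-kE)=0$ for large $k$, hence for $k=0$ by descending induction. As $\beta_*\cO_X=\cO_{\P^N}$, we get $H^1(X,\cO_X)=0$. Now if $R\neq F$, an ideal $I\subset R$ of length one gives an exact sequence
\[0\to\cO_X\to\cO_{X_R}^\times\to\cO_{X_{R/I}}^\times\to1.\]
Thus $\Pic(X_R)\to\Pic(X_{R/I})$ is injective, and we conclude by induction on the length of $R$.
\end{dem}

\begin{prop}\label{PropBl}
If $N\geq2m+3$, then $\Phi$ is an isomorphism of group schemes.
\end{prop}

\begin{dem}
We may assume $F=\overline F$. A morphism from a projective space to $\P^N$ is constant or finite, since the pull-back of $\cO(1)$ is trivial or ample. We use this twice.

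Let $f\in\AAut(X)(F)$, and set $q:=\beta f$. We claim that $f^{-1}(E)=E$. Suppose that some component $D$ of $f^{-1}(E)$ is not contained in $E$, so that $\beta(D)$ is a hypersurface. Pick a closed point $x$ outside $E\cup f^{-1}(E)$. Since $(m+2)+m<N$, a general linear subspace $\Lambda\subset\P^N$ of dimension $m+2$ through $x$ misses $Z$. View it inside $X$. Then $\Lambda\cap D$ has dimension $\geq m+1$, and $q$ maps it into $Z$. So $q_{|\Lambda}$ is not finite. It is not constant either, because $q(x)\notin Z$. This contradiction shows that $f^{-1}(E)\subset E$. The same holds for $f^{-1}$ in place of $f$, and $E$ is reduced, whence the claim.

It follows that $q$ maps every fibre of $E\to Z$ into $Z$. These fibres are projective spaces of dimension $\geq N-m-1>m$, so $q$ is constant on them, and $f^*H$ is trivial on them. By Lemma \ref{LemBl}(1), $f^*H\simeq H^{\otimes e}$ for some integer $e$. Like $H$, the bundle $f^*H$ is indivisible in $\Pic(X)$ and has non-zero sections. Hence $e=1$.

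Now let $R$ be a test ring, and $f\in\AAut(X)(R)$. Applying the above to the reduction of $f$, and then Lemma \ref{LemBl}(3), we obtain
\[f^*H_R\simeq H_R\qquad\text{and}\qquad f^*\cO(E_R)\simeq\cO(E_R).\]
By Lemma \ref{LemBl}(2), $\beta$ is the morphism associated with the complete linear system of $H$. So the first isomorphism and Lemma \ref{LemLin}(1) provide a unique $g\in\PGL_{N+1}(R)$ with $\beta f=g\beta$.

By Lemma \ref{LemBl}(2) again, the canonical section $s$ of $\cO(E_R)$ is an $R$-basis of $H^0(X_R,\cO(E_R))$. The second isomorphism takes $f^*s$ to another basis, that is, to a unit multiple of $s$. Hence $f(E_R)=E_R$ as subschemes. Since $E\to Z$ is faithfully flat, $Z_R$ is the scheme-theoretic image of $E_R$ under $\beta$. Therefore $g(Z_R)=Z_R$. Both $f$ and $\Phi(g)$ lift $g$, so they agree, by the universal property of the blow-up. Thus $f$ has exactly one preimage under $\Phi$, and Lemma \ref{LemTest} applies.
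\end{dem}

\section{Linear algebraic groups as stabilisers of smooth subvarieties.}\label{SecStab}

\subsection{A chain of subschemes.}
At first, we allow arbitrary singularities.

\begin{lem}\label{LemChain}
Let $G$ be a linear algebraic group. There are a representation $W$ of $G$, and $G$-stable closed subschemes
\[\varnothing\neq T_1\subsetneq T_2\subsetneq\dots\subsetneq T_r\subsetneq\P(W),\qquad r\geq2,\]
such that $G\to\bigcap_i\SStab(T_i)$ is an isomorphism.
\end{lem}

\begin{dem}
Choose a closed embedding $G\subset\GL_{n-1}$, with $n\geq2$. Via $g\mapsto\mathrm{diag}(g,1)$, the group $G$ embeds in $\GL_n$, and also in $\PGL_n$, as a closed subgroup other than $\PGL_n$. Let $G$ act by left multiplication on the space $W$ of $n\times n$ matrices. View $\PGL_n$ as the open subscheme $\{\det\neq0\}$ of $\P(W)$.

For $1\leq i\leq n$, let $W_i\subset W$ consist of the matrices that vanish outside the $i$-th column. Let $W_{n+1}$ consist of those whose columns are all equal. The $\P(W_i)$ are $G$-stable, pairwise disjoint, and disjoint from $\PGL_n$. Set
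\[T_i:=\P(W_1)\sqcup\dots\sqcup\P(W_i),\qquad 1\leq i\leq n+1.\]
Set $r:=n+2$, and let $T_r$ be the scheme-theoretic image of the equivariant morphism $T_{n+1}\sqcup G\to\P(W)$. Its formation commutes with flat base change. Hence $T_r$ is $G$-stable, and
\[T_r\cap\PGL_n=G.\]
In particular, $T_{n+1}\subsetneq T_r\subsetneq\P(W)$.

Let $R$ be a test ring, and let $a\in\GL(W_R)$ be such that $[a]$ stabilises every $(T_i)_R$. Taking successive complements, we see that $a$ stabilises every $(W_i)_R$. The conditions for $i\leq n$ say that $a$ multiplies the $i$-th column by some $g_i\in\GL_n(R)$. The condition for $i=n+1$ says that all $g_i$ are equal. So $a$ is left multiplication by some $g\in\GL_n(R)$. It sends $[1]\in T_r(R)$ to $[g]$, whence
\[[g]\in(T_r\cap\PGL_n)(R)=G(R).\]
This proves surjectivity on $R$-points. Evaluation at $[1]$ also proves injectivity.
\end{dem}

\subsection{Pulling linear subspaces apart.}
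Let $Y\subsetneq\P(V)$ be a smooth, geometrically integral closed subvariety, contained in no hyperplane. Let $L_1,\dots,L_r\subset V$ be non-zero subspaces of pairwise distinct dimensions, with $r\geq2$. Form the \emph{external} direct sum
\[U:=V\oplus L_1\oplus\dots\oplus L_r,\]
and denote its summands by $V,L'_1,\dots,L'_r$. Let $K$ be the kernel of the sum map
\[U\longrightarrow V,\qquad(v,x_1,\dots,x_r)\longmapsto v+x_1+\dots+x_r.\]
This map is injective on each summand. So $\P(V)$, the $\P(L'_i)$ and $\P(K)$ are pairwise disjoint in $\P(U)$, and the closed subvariety
\[Z:=Y\sqcup\P(L'_1)\sqcup\dots\sqcup\P(L'_r)\sqcup\P(K)\subset\P(U)\]
is smooth.

\begin{lem}\label{LemSep}
The subgroup $\SStab(Z)$ of $\PGL(U)$ is isomorphic to the subgroup
\[S:=\SStab(Y)\cap\bigcap_i\SStab(\P(L_i))\subset\PGL(V).\]
\end{lem}

\begin{dem}
The formula $a\mapsto a\oplus a_{|L_1}\oplus\dots\oplus a_{|L_r}$ is compatible with scalars, and defines a monomorphism $S\to\SStab(Z)$. Let $R$ be a test ring, and let $b\in\GL(U_R)$ be such that $[b]$ stabilises $Z_R$. We must show that $[b]$ comes from $S(R)$.

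The automorphism $[b]$ permutes the connected components of $Z_R$, in the same way as its reduction permutes those of $Z_{\overline F}$. Among the latter, only $Y_{\overline F}$ is not linear. The others have pairwise distinct dimensions, because $\dim K=\sum\dim L_i$ and $r\geq 2$. So $[b]$ stabilises each component. Hence $b$ stabilises $K_R$ and each $(L'_i)_R$. It also stabilises $V_R$: by flat base change, the linear forms on $U_R$ that vanish on $Y_R$ are exactly those that vanish on $V_R$. Thus
\[b=a\oplus a_1\oplus\dots\oplus a_r,\qquad a\in\GL(V_R),\quad a_i\in\GL((L_i)_R),\]
where $[a]$ stabilises $Y_R$. For $x\in(L_i)_R$, the vector with components $x$ in $V_R$, $-x$ in $(L'_i)_R$ and $0$ elsewhere belongs to $K_R$. So does its image under $b$, which means that $a(x)=a_i(x)$. Therefore $a$ stabilises $(L_i)_R$, and restricts to $a_i$ on it.
\end{dem}

\subsection{A smooth centre of small dimension.}

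\begin{prop}\label{PropStab}
Every linear algebraic group $G$ is isomorphic to $\SStab(Z)$, for some non-empty smooth closed subvariety $Z\subset\P^N$ with $N\geq2\dim(Z)+3$.
\end{prop}

\begin{dem}
Take $W$ and $T_1,\dots,T_r$ from Lemma \ref{LemChain}, and set $w:=\dim\P(W)\geq 1$. For $d\geq2$, set $V:=H^0(\P(W),\cO(d))^\vee$, and identify $\P(W)$ with its image $Y\subsetneq\P(V)$ under the Veronese embedding. It lies in no hyperplane. By Lemma \ref{LemLin}(2), $\SStab(Y)=\PGL(W)$.

Let $L_i\subset V$ be the annihilator of $H^0(\P(W),\cI_{T_i}(d))$. For $d$ large, the following hold for all $i$.
\begin{enumerate}
\item[(a)] The subscheme $T_i$ is cut out by forms of degree $d$; that is, $T_i=Y\cap\P(L_i)$.
\item[(b)] The dimension of $L_i$ is the value at $d$ of the Hilbert polynomial of $T_i$, which has degree $\dim T_i\leq w-1$.
\end{enumerate}
An element of $\PGL(W)(R)$ which stabilises $(T_i)_R$ stabilises its module of equations of degree $d$, hence $\P(L_i)_R$. The converse holds by (a). Therefore
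\[G\simeq\SStab(Y)\cap\bigcap_i\SStab(\P(L_i)).\]
By (a) again, the inclusions $0\subset L_1\subset\dots\subset L_r$ are strict. So Lemma \ref{LemSep} applies, and gives a smooth $Z\subset\P(U)=\P^N$ with $\SStab(Z)\simeq G$. Finally, by (b),
\[\dim Z\leq w+\sum_i\dim L_i=O(d^{w-1}),\qquad\text{whereas}\qquad N\geq\dim V=\binom{d+w}{w}\geq\frac{d^w}{w!}.\]
Hence $N\geq2\dim(Z)+3$ for $d$ large.
\end{dem}

\section{Proof of Theorem \ref{MainTh}.}\label{SecProof}

Take $Z\subset\P^N$ as in Proposition \ref{PropStab}, and set $X:=\Bl_Z(\P^N)$. By Proposition \ref{PropBl},
\[\AAut(X)\simeq\SStab(Z)\simeq G.\]
This proves the first assertion, which is Florence's theorem.

To get a geometrically integral centre, we use $X$ itself as the centre of a second blow-up. In the notation of Section \ref{SecBl}, the line bundle $H^{\otimes k}(-E)$ is ample for $k$ large. Let $M$ be a very ample power of it, such that
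\[N':=\dim H^0(X,M)-1\geq2N+3.\]
Embed $X$ in $\P^{N'}$ by the complete linear system of $M$. For a test ring $R$, every automorphism of $X_R$ is lifted from $\SStab(Z)(R)$. So it preserves the classes of $H_R$ and $\cO(E_R)$, hence that of $M_R$. As $\dim X=N$, Proposition \ref{PropBl} and Lemma \ref{LemLin}(2) give
\[\AAut(\Bl_X(\P^{N'}))\simeq\SStab(X)\simeq\AAut(X)\simeq G.\]
The centre $X$ is smooth and geometrically integral, as required.\hfill$\square$

\end{document}
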